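\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mg}{\mathsf{m}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Interacting Markov Chain Monte Carlo Methods\\ with Many Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the error of interacting Markov chain Monte Carlo algorithms
depends on the number of levels. For a class of stable models that includes
mixing Feynman-Kac models, the worst error over all levels after $n$ iterations
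is exactly $n^{-\min(1/2,\,1-\rho)+o(1)}$, where $\rho$ is the contraction rate
of the first order semigroup. Stability of the limiting equation alone does not
even ensure uniform convergence. This answers a question of Del Moral and Doucet
in the negative. We then change the weights of the occupation measures through
which the chains interact. The new algorithm has the same asymptotic variance as
the corresponding particle method. It attains this variance uniformly in the
level for the above stable models, and after polynomially many iterations
whenever the first order semigroup grows at most polynomially. For annealing of
the Curie-Weiss model, the change takes the running time from exponential to
polynomial.

\medskip
\emph{Mathematics Subject Classification}: Primary 65C05, 60J22, 60F05;
Secondary 47H20, 62L20.
\end{abstract}

\section{Introduction}

\subsection{Nonlinear measure-valued equations}

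Consider measurable spaces $S^{(l)}$, $l\geq0$, and probability measures
$\pi^{(l)}$ on them, linked by given mappings $\Phi^{(l)}$:
\begin{equation}\label{phi}
\pi^{(l)}=\Phi^{(l)}(\pi^{(l-1)}),\qquad l\geq1 .
\end{equation}
The index $l$ is called the level, and $\Phi^{(0)}$ stands for the constant
mapping $\pi^{(0)}$.

A particle method solves (\ref{phi}) by drawing $n$ samples at one level after
the other. For stable equations its error is of order $n^{-1/2}$ uniformly in
$l$ \cite{fk}, which justifies its use over long horizons. The sample size,
however, must be fixed in advance. The interacting Markov chain Monte Carlo
(i-MCMC) methods of \cite{brockwell,dd} lift this restriction by running all the
levels together, so that the precision improves for as long as the computation
goes on. In this article we determine what this costs when the number of levels
is large, and we show how to avoid the cost.

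\subsection{Notation and conventions}

We write $\cP(E)$ for the probability measures on $E$, $\|f\|$ for the uniform
norm, and $\cB_1(E)$ for the measurable functions with $\|f\|\leq1$. Integral
operators act on functions from the left and on measures from the right. The
total variation norm of a measure and the norm of an operator are also denoted
by $\|\cdot\|$. Throughout $r\geq2$, and $\|Z\|_r$ is the $\mathbb{L}_r$ norm of
a random variable. For a random signed measure $\xi$ we set
\[
\|\xi\|_r:=\sup_{f\in\cB_1(E)}\|\xi(f)\|_r .
\]
A \emph{test seminorm} is a functional $N(\xi)=(\int\xi(h_t)^2\lambda(dt))^{1/2}$,
where $\lambda$ is a probability measure on an auxiliary space and $h_t(x)$ is
jointly measurable and bounded by $1$. Test seminorms are nonrandom. We have
$N(\xi)\leq\|\xi\|$, and Minkowski's inequality gives, for every $\tau\geq0$,
\begin{equation}\label{mink}
\|(N(\xi)-\tau)_+\|_r\leq\sup_{f\in\cB_1(E)}\|(|\xi(f)|-\tau)_+\|_r,
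\qquad\text{in particular}\quad\|N(\xi)\|_r\leq\|\xi\|_r .
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to
line. They never depend on a level or on a time index.

\subsection{Examples}

In our examples the potential functions $G_l$ on $S^{(l)}$ take values in a
fixed interval $[1,g]$, and $\epsilon\in(0,1)$ is a fixed parameter. We set
$\Psi_l(\mu)(dx):=G_l(x)\mu(dx)/\mu(G_l)$.

\emph{Feynman-Kac models.} Given Markov kernels $L_l$ from $S^{(l-1)}$ into
$S^{(l)}$, these models are defined by $\Phi^{(l)}(\mu)=\Psi_{l-1}(\mu)L_l$. We
call the model \emph{mixing} if, for some $m\geq1$ and all $l,x,y$,
\begin{equation}\label{mix}
L_{l+1}\cdots L_{l+m}(x,\cdot)\leq C\,L_{l+1}\cdots L_{l+m}(y,\cdot).
\end{equation}

\emph{Annealing models.} Here all the spaces coincide,
$\pi^{(l)}=\Psi_{l-1}(\pi^{(l-1)})$, and a Markov kernel $K_l$ with invariant
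measure $\pi^{(l)}$ is available. This is the Feynman-Kac model with
$L_l=(1-\epsilon)\sum_{i\geq0}\epsilon^iK_l^{i+1}$.

\subsection{Interacting Markov chain Monte Carlo methods}

Let $M^{(l)}_\mu$, $\mu\in\cP(S^{(l-1)})$, be a measurable family of Markov
kernels on $S^{(l)}$ with invariant measures $\Phi^{(l)}(\mu)$. At level $0$
there is a single kernel $M^{(0)}$. We fix $\kappa\in\{1,2/3\}$ and put
$\gamma_n:=(n+1)^{-\kappa}$. The algorithm generates chains $X^{(l)}$ and the two
families of occupation measures
\[
\eta_n^{(l)}:=\frac1{n+1}\sum_{p=0}^n\delta_{X_p^{(l)}},\qquad
\mu_n^{(l)}:=(1-\gamma_n)\mu_{n-1}^{(l)}+\gamma_n\delta_{X_n^{(l)}}
=\sum_{p=0}^nw_{p,n}\,\delta_{X_p^{(l)}},
\]
where $w_{p,n}:=\gamma_p\prod_{p<q\leq n}(1-\gamma_q)$. The initial states are
independent, with arbitrary laws. Let $\cF_n$ be generated by all the states up
to time $n$. Given $\cF_n$, the next states are independent and
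\[
\mathbb{P}(X_{n+1}^{(l)}\in dx\mid\cF_n)=M^{(l)}_{\mu_n^{(l-1)}}(X_n^{(l)},dx).
\]
The estimate of $\pi^{(l)}$ is always $\eta_n^{(l)}$. For $\kappa=1$ we have
$\mu_n^{(l)}=\eta_n^{(l)}$, and this is the \emph{standard algorithm} of
\cite{bdd12,dd}. We call the case $\kappa=2/3$ the \emph{short memory
algorithm}, since $\mu_n^{(l)}$ then concentrates on about the last $n^{2/3}$
states. The ratios $w_{p,n}/w_{p',n}$ do not depend on $n$, so a draw from
$\mu_n^{(l)}$ or $\Psi_l(\mu_n^{(l)})$ costs one binary search.

Write $\mathrm{MH}[\xi,W]$ for the kernel which, from $x$, proposes $y\sim\xi$
and accepts it with probability $1\wedge W(y)/W(x)$. We have four choices in
mind, with $M^{(0)}(x,\cdot)=\pi^{(0)}$ in each case.
\begin{itemize}
\item[(a)] \emph{Direct sampling} in a Feynman-Kac model:
$M_\mu^{(l)}(x,\cdot)=\Phi^{(l)}(\mu)$.
\item[(b)] \emph{Metropolis-Hastings sampling} in a Feynman-Kac model
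\cite{bdd12,brockwell}: $M_\mu^{(l)}=\mathrm{MH}[\mu L_l,W_l]$. Here $W_l$ takes
values in $[1,g]$ and $W_l(y)=G_{l-1}(x)$ for $L_l(x,\cdot)$-almost every $y$.
Such a function exists as soon as a state records the potential of its
predecessor.
\item[(c)] \emph{Interacting annealing} \cite{atchade}:
$M_\mu^{(l)}=\epsilon K_l+(1-\epsilon)\Psi_{l-1}(\mu)K_l$.
\item[(d)] \emph{Interacting tempering} \cite{fmpv}, a simplified form of the
equi-energy sampler \cite{kou}:
$M_\mu^{(l)}=\epsilon K_l+(1-\epsilon)\mathrm{MH}[\mu,G_{l-1}]$. The targets are
those of the annealing model, and $\Phi^{(l)}(\mu)$ is now defined as the
invariant measure of this kernel.
\end{itemize}

\subsection{Contribution and organization of the paper}

For the standard algorithm and a fixed level $l$, Bercu, Del Moral and Doucet
\cite{bdd09,bdd12} proved that $\sqrt n\,[\eta_n^{(l)}-\pi^{(l)}](f)$ is
asymptotically normal with variance
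\begin{equation}\label{binom}
\sum_{j=0}^l\binom{2j}{j}\,\sigma_{l-j}^2(D_{l-j+1,l}f).
\end{equation}
Here $\sigma_k^2$ is the asymptotic variance of the limiting chain at level $k$,
and $D_{k,l}$ is the first order semigroup of (\ref{phi}). The binomial factors,
which grow like $4^j$, are absent from the variance of particle methods.

Much less is known when the level is not fixed. Del Moral and Doucet \cite{dd}
obtained a uniform error bound of order $n^{-\alpha/2}$, for some
$\alpha\in(0,1]$, when a time averaged version of the semigroup of (\ref{phi}) is
stable. They showed that this property follows from the stability of (\ref{phi})
for Feynman-Kac models, and left the general case open
\cite[section 1.6]{dd}. For the equi-energy sampler, Pillai and Smith \cite{ps}
gave finite sample bounds by induction on the levels. Exponential lower bounds
were proved by Barta \cite{barta} for interacting tempering on a specially
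constructed target, and by Ebbers and L\"owe \cite{el} for the equi-energy
sampler on the mean-field Potts model, where parallel tempering is slow as well.

We prove four results. Theorem~\ref{rate} gives the exact uniform rate of the
standard algorithm, and theorem~\ref{counter} settles the question of
\cite{dd}. Theorem~\ref{short} shows that short memory replaces every binomial
factor in (\ref{binom}) by $1$, with error bounds that are uniform or polynomial
in the level. Theorem~\ref{cw} separates the two algorithms exponentially on a
model where parallel tempering is fast.

Our approach is to treat the whole array of occupation measures as one
stochastic approximation scheme in a space of sequences. Several of the tools
are borrowed. The resolvent decomposition of section~\ref{resolv} is adapted from
\cite{bdd12,dd}. Using larger steps and then averaging is the idea of Ruppert
\cite{ruppert} and of Polyak and Juditsky \cite{pj}. For a single
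self-interacting chain, a transition at contraction rate $1/2$ is known
\cite{bgz,dm}, and Blanchet, Glynn and Zheng \cite{bgz} used averaging to
overcome it on finite spaces; see also \cite{bc} for weighted occupation
measures. In our setting the rate at each fixed level is $n^{-1/2}$. The
difficulty lies in controlling the nonlinear terms over unboundedly many levels,
from below as well as from above.

Section~\ref{results} contains the assumptions and the statements.
Section~\ref{prelim} collects estimates common to both algorithms. The uniform
rate and the counterexample are treated in section~\ref{unif}, the short memory
algorithm in section~\ref{secshort}, and the Curie-Weiss model in
section~\ref{seccw}.

\section{Statement of the results}\label{results}

\subsection{Regularity conditions}

The first condition is assumed throughout. It is a version, uniform in the
level, of the conditions of \cite{bdd12}.

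\medskip\noindent\textbf{(R)} There are constants $\Lambda\geq1$ and
$\theta\in(0,1)$, and integral operators $D_l$ from $S^{(l-1)}$ into $S^{(l)}$
with $\|D_l\|\leq\Lambda$ and $\pi^{(l-1)}D_l=0$, with the following properties.
For all $l$, $\mu$ and $i\geq0$,
\begin{equation}\label{erg}
\|(M_\mu^{(l)})^i-\Phi^{(l)}(\mu)\|\leq\Lambda\theta^i .
\end{equation}
For each $l\geq1$ and $f\in\cB_1(S^{(l)})$ there is a test seminorm $N$ such
that, for all $\mu$ and $\mu'$,
\begin{align}
\|(M_\mu^{(l)}-M_{\mu'}^{(l)})f\|&\leq\Lambda\,N(\mu-\mu'),\label{lip}\\
|\Xi_l(\mu)(f)|&\leq\Lambda\,N(\mu-\pi^{(l-1)})^2,\label{quad}
\end{align}
where $\Xi_l(\mu):=\Phi^{(l)}(\mu)-\pi^{(l)}-(\mu-\pi^{(l-1)})D_l$.

\medskip\noindent\textbf{(R$^+$)} Condition (R) holds, and in addition
\[
|[\Xi_l(\mu)-\Xi_l(\mu')](f)|\leq\Lambda\,N(\mu-\mu')\,
\big[N(\mu-\pi^{(l-1)})+N(\mu'-\pi^{(l-1)})\big].
\]

Set $D_{k,l}:=D_k\cdots D_l$, with $D_{l+1,l}:=Id$. The numbers
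$b_j:=\sup_{l\geq j}\|D_{l-j+1,l}\|$ are submultiplicative, so we may define the
\emph{contraction rate}
\[
\rho:=\lim_{j\to\infty}b_j^{1/j}=\inf_{j\geq1}b_j^{1/j}.
\]
Following \cite{dd}, the time averaged mappings act on flows
$\xi=(\xi_n)_{n\geq0}$ of probability measures by
$\overline\Phi^{(l)}(\xi)_n:=\sum_{p\leq n}w_{p,n}\Phi^{(l)}(\xi_p)$. Our
stability condition is the following.

\medskip\noindent\textbf{(S)} We have $\rho<1$, and
\[
\lim_{j\to\infty}\ \sup_{l\geq j}\ \sup_{\xi,\,n}\
\big\|(\overline\Phi^{(l)}\circ\cdots\circ\overline\Phi^{(l-j+1)})(\xi)_n-\pi^{(l)}\big\|=0 .
\]

Lower bounds require some noise. Introduce the resolvent operators
$P_\mu^{(l)}:=\sum_{i\geq0}[(M_\mu^{(l)})^i-\Phi^{(l)}(\mu)]$. With
$M=M^{(l)}_{\pi^{(l-1)}}$ and $u=P^{(l)}_{\pi^{(l-1)}}f$, the asymptotic variance
of the limiting chain is
\begin{equation}\label{sigma}
\sigma_l^2(f):=\pi^{(l)}(v_l[f]),\qquad v_l[f]:=M(u^2)-(Mu)^2 .
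\end{equation}

\noindent\textbf{(N)} The $\sigma_l$ do not all vanish identically, and for some
$j_0\geq1$ we have $\|D_{l-j_0+1,l}f\|\leq C\sigma_l(f)$ for all $l\geq j_0$ and
all bounded $f$.

\begin{prop}\label{examples}
The kernels (a)--(d) satisfy (R), and the kernels (a)--(c) satisfy (R$^+$), with
constants depending only on $g$ and $\epsilon$. In a mixing model, (a)--(c)
satisfy (S) for both values of $\kappa$. They also satisfy (N), provided that
some bounded function has positive variance under some $\pi^{(l)}$.
\end{prop}

\begin{pf}
In all four cases $M_\mu^{(l)}(x,\cdot)\geq\epsilon_0\nu$ for a probability
measure $\nu$ not depending on $x$, with $\epsilon_0=(1-\epsilon)/g$. This gives
(\ref{erg}). In cases (a) and (c), $M_\mu^{(l)}f$ depends on $\mu$ only through a
ratio $\mu(G_{l-1}h)/\mu(G_{l-1})$ with $\|h\|\leq1$, whence (\ref{lip}). In
cases (b) and (d), (\ref{lip}) follows from the formula
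\begin{equation}\label{cake}
\mathrm{MH}[\xi,W]f(x)=f(x)+\int_0^g\frac{1_{W(x)>t}}{W(x)}
\big[\xi(f1_{W>t})-f(x)\,\xi(1_{W>t})\big]\,dt .
\end{equation}

For a Feynman-Kac model let $Q_lf:=G_{l-1}L_lf$ and
$\overline Q_{k+1,l}:=Q_{k+1}\cdots Q_l/\pi^{(k)}(Q_{k+1}\cdots Q_l1)$. The
choice $D_lf:=\overline Q_{l,l}(f-\pi^{(l)}(f))$ gives
\begin{equation}\label{fkD}
D_{k+1,l}f=\overline Q_{k+1,l}(f-\pi^{(l)}(f)),\qquad k<l,
\end{equation}
and $\Xi_l(\mu)(f)=-xy/(1+y)$, where $x=(\mu-\pi^{(l-1)})(D_lf)$ and
$y=(\mu-\pi^{(l-1)})(G_{l-1})/\pi^{(l-1)}(G_{l-1})$. Since $1+y\geq1/g$, the
gradient of this function of $(x,y)$ is $O(|x|+|y|)$, and (R$^+$) follows.

In case (d) we use the expansion of \cite{fmpv}. Put $e=\mu-\pi^{(l-1)}$,
$P=P^{(l)}_{\pi^{(l-1)}}$ and $A=M_\mu^{(l)}-M^{(l)}_{\pi^{(l-1)}}$. Applying the
identity $\Phi^{(l)}(\mu)-\pi^{(l)}=\Phi^{(l)}(\mu)AP$ twice, we get
\[
\Phi^{(l)}(\mu)-\pi^{(l)}=\pi^{(l)}AP+\Phi^{(l)}(\mu)APAP .
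\]
The first term is linear in $e$ and defines $D_l$. By (\ref{cake}),
$APf=\int e(h_t)k_t\,\lambda(dt)$ with bounded functions $h_t,k_t$ that do not
depend on $\mu$. The same formula applied to each $k_t$ yields
$\|APAPf\|\leq C\iint|e(h_t)e(h_{t,t'})|\lambda(dt)\lambda(dt')$, which implies
(\ref{quad}).

Now assume (\ref{mix}). The standard stability estimates \cite[chapter 4]{fk}
state that $\overline Q_{k+1,l}1\leq C$ and that, for some $\varrho<1$, the set
\[
\mathcal{C}_{k,l}:=\{\mu\overline Q_{k+1,l}/\mu(\overline Q_{k+1,l}1):\mu\in\cP(S^{(k)})\}
\]
has diameter at most $C\varrho^{l-k}$. As $\pi^{(l)}\in\mathcal{C}_{k,l}$, formula
(\ref{fkD}) gives $\rho\leq\varrho$. These sets are convex, so
$\overline\Phi^{(l)}$ maps flows in $\mathcal{C}_{k,l-1}$ to flows in
$\mathcal{C}_{k,l}$. This is in essence the argument of \cite{dd}, and it proves
(S).

Finally, (\ref{mix}) gives $\overline Q_{l-m+1,l}(x,\cdot)\leq C\pi^{(l)}$, hence
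$\|D_{l-m+1,l}f\|^2\leq C\,\mathrm{Var}_{\pi^{(l)}}(f)$. In the notation of
(\ref{sigma}) we have $v_l[f]\geq\epsilon_0(\nu(u)-Mu)^2$ and $\pi^{(l)}(Mu)=0$.
Thus $\pi^{(l)}((Mu)^2)\leq\sigma_l^2(f)/\epsilon_0$. Since
$\pi^{(l)}(u^2)=\sigma_l^2(f)+\pi^{(l)}((Mu)^2)$ and $f-\pi^{(l)}(f)=u-Mu$, we
obtain $\mathrm{Var}_{\pi^{(l)}}(f)\leq C\sigma_l^2(f)$, and (N) follows.
\end{pf}

\subsection{The uniform rate of the standard algorithm}

The uniform error is $\cE_r(n):=\sup_{l\geq0}\|\eta_n^{(l)}-\pi^{(l)}\|_r$.

\begin{theo}\label{rate}
Let $\kappa=1$, assume (R$^+$) and (S), and fix $r\geq2$.
\begin{itemize}
\item[(i)] If $\rho<1/2$, then $\cE_r(n)=O(n^{-1/2})$. If $\rho\geq1/2$, then
$\cE_r(n)=O(n^{-\alpha})$ for every $\alpha<1-\rho$.
\item[(ii)] If (N) also holds then, whatever the initial laws,
\[
\lim_{n\to\infty}\frac{\log\cE_r(n)}{\log n}=-\min\Big(\frac12,\,1-\rho\Big).
\]
Moreover $\liminf_n\sqrt n\,\cE_r(n)$ is positive, and it is infinite if and
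only if $\rho\geq1/2$.
\end{itemize}
\end{theo}

The threshold $1/2$ is suggested by (\ref{binom}). The exponent $1-\rho$ arises
from errors that travel through about $\rho\log n$ levels, a range outside the
scope of a limit theorem at a fixed level. Note that the lower bound holds for
each model in the class, even if every chain starts from its target.

\emph{A toy example.} Take two states, $G_l=1$, and let $L_l$ change the state
with probability $q\in(0,1/2]$. Then $\rho=1-2q$. For $q=1/20$ the uniform error
of the standard algorithm is $n^{-1/10+o(1)}$, against $n^{-1/2}$ for a particle
method. $\blacksquare$

The next theorem shows that the second half of (S) cannot be replaced by the
stability of (\ref{phi}), however strong.

\begin{theo}\label{counter}
There is a smooth mapping $\Phi$ of $\cP(\{0,1,2\})$ into itself such that
$\Phi\circ\Phi$ is constant and the model $\Phi^{(l)}=\Phi$,
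$M_\mu^{(l)}(x,\cdot)=\Phi(\mu)$ satisfies (R$^+$) with $\rho=0$, while for
suitable initial states the standard algorithm satisfies
\[
\liminf_{n\to\infty}\ \sup_{l\geq0}\ \E\big|\eta_n^{(l)}(\{0\})-\pi^{(l)}(\{0\})\big|>0 .
\]
In particular, the time averaged semigroup of this model is not stable.
\end{theo}

In this example the particle method is exact from level $2$ onwards, for any
number of particles and any initial configuration.

\subsection{Fluctuations of the short memory algorithm}

Define
\[
\Sigma_l^2(f):=\sum_{j=0}^l\sigma_{l-j}^2(D_{l-j+1,l}f),\qquad
\Theta_l:=(l+1)\max_{0\leq i\leq k\leq l}\|D_{i+1,k}\| .
\]
For the kernels (a), $\Sigma_l^2$ is the asymptotic variance of the particle
method \cite[chapter 9]{fk}. For other kernels in a Feynman-Kac model, it is that
of the sequential MCMC method, which completes each level before it starts the
next \cite{fdj}.

\begin{theo}\label{short}
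Let $\kappa=2/3$ and assume (R). For all $n\geq1$, $l\geq0$ and
$f\in\cB_1(S^{(l)})$,
\begin{align}
\Big|\,\big\|[\eta_n^{(l)}-\pi^{(l)}](f)\big\|_2-\frac{\Sigma_l(f)}{\sqrt n}\Big|
&\leq C\,\frac{\Theta_l^7}{n^{2/3}},\label{sharp}\\
\|\eta_n^{(l)}-\pi^{(l)}\|_r&\leq C\Big(\frac{\Theta_l}{\sqrt n}+\frac{\Theta_l^7}{n^{2/3}}\Big),\label{lr}
\end{align}
where $C$ depends only on $\Lambda$, $\theta$ and $r$. If levels $l_n$ and
functions $f_n\in\cB_1(S^{(l_n)})$ satisfy $\Theta_{l_n}^7=o(n^{1/6})$ and
$\liminf_n\Sigma_{l_n}(f_n)>0$, then
\[
\sqrt n\,[\eta_n^{(l_n)}-\pi^{(l_n)}](f_n)/\Sigma_{l_n}(f_n)
\]
converges in law to a standard Gaussian variable.

If (R$^+$) and (S) hold, all these statements are true with $\Theta_l$ replaced
by $1$ and with $C$ depending on the model and on $r$. In that case
$\cE_r(n)=O(n^{-1/2})$ for every $\rho<1$, and the central limit theorem puts no
restriction on the growth of $l_n$.
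\end{theo}

Estimates that can be refined indefinitely are also provided by restarting a
particle method with larger populations, or by the particle cascade
\cite{paige}. Theorem~\ref{short} shows that i-MCMC achieves this with its
original kernels, without restarts, and with no loss of variance. We have not
tried to optimize the exponent $7$.

\subsection{An exponential separation}

The first part of theorem~\ref{short} needs no stability, so it applies to
multimodal targets. Fix $\beta>1$. For odd $d$ and $x\in\{-1,1\}^d$, let
$\mg(x):=\sum_ix_i$, and consider the Curie-Weiss measures
\[
\pi^{(l)}(x)\propto\exp\big(\beta_l\,\mg(x)^2/(2d)\big),\qquad
\beta_l:=\beta l/d,\qquad0\leq l\leq d .
\]
This is an annealing model with $G_l=\exp(\beta\mg^2/(2d^2))$ and
$g=e^{\beta/2}$. We let $K_l$ consist of $d^5$ single site heat bath updates, at
uniformly chosen sites. Put $f_*:=\mathrm{sign}(\mg)$, so that
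$\pi^{(d)}(f_*)=0$.

\begin{theo}\label{cw}
There are constants $c$ and $C$, depending only on $\beta$ and $\epsilon$, such
that the following holds for all large odd $d$.
\begin{itemize}
\item[(i)] Consider the standard algorithm with the kernels (c) or (d), and let
$n\leq e^{cd}$. If all the chains start from $(1,\ldots,1)$, then
$\E\,\eta_n^{(d)}(f_*)\geq1/2$. If instead the first $B\geq1$ states of every
chain are independent exact samples from its target, then
\[
\E\big(\eta_n^{(d)}(f_*)^2\big)\geq\frac{c}{B\log(n+2)} .
\]
\item[(ii)] The short memory algorithm with the kernels (c) satisfies, for any
initial laws and all $n\geq1$,
\[
\|\eta_n^{(d)}-\pi^{(d)}\|_2\leq C\big(\sqrt{d/n}+d^7n^{-2/3}\big).
\]
\end{itemize}
\end{theo}

Thus, for an exponentially long time, $n$ iterations of the standard algorithm
improve on a perfect initial sample by a factor of order at most $\log n$ in mean
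square error. Parallel tempering, in contrast, mixes in polynomial time on this
model \cite{mz}. Part (i) concerns chains that run simultaneously, as in
\cite{bdd12,dd}. We make no claim about the energy rings and staggered starts of
\cite{kou}.

\section{On the array of occupation measures}\label{prelim}

\subsection{Description of the recursion}

We use as test functions the finitely supported sequences $F=(F^{(l)})_{l\geq0}$
of bounded functions, with the norm $|F|:=\sum_l\|F^{(l)}\|$. A function on
$S^{(l)}$ is regarded as such a sequence. A sequence $\xi$ of random measures
acts by $\xi(F):=\sum_l\xi^{(l)}(F^{(l)})$. With
$\|\xi\|_r:=\sup_l\|\xi^{(l)}\|_r$ we have $\|\xi(F)\|_r\leq\|\xi\|_r|F|$. The
operator defined by $(\DD F)^{(l)}:=D_{l+1}F^{(l+1)}$ satisfies
$\|\DD^j\|=b_j$.

Let $e_n^{(l)}:=\mu_n^{(l)}-\pi^{(l)}$ and, for $n\geq1$,
\[
\zeta_n^{(l)}:=\delta_{X_n^{(l)}}-\Phi^{(l)}(\mu_{n-1}^{(l-1)}),\qquad
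R_n^{(l)}:=\Xi_l(\mu_{n-1}^{(l-1)}),\qquad R_n^{(0)}:=0 .
\]
The definition of $\mu_n^{(l)}$ then reads
\begin{equation}\label{rec}
e_n=(1-\gamma_n)e_{n-1}+\gamma_n\big(e_{n-1}\DD+\zeta_n+R_n\big).
\end{equation}

\subsection{Resolvent operators and martingale decompositions}\label{resolv}

We drop the level from the notation when it is fixed. By (\ref{erg}) we have
$\|P_\mu\|\leq C$ and $(Id-M_\mu)P_\mu=P_\mu(Id-M_\mu)=Id-\Phi(\mu)$. Together
with $P_\mu1=0$, these relations give
\begin{equation}\label{resid}
\begin{aligned}
\Phi(\mu)-\Phi(\mu')&=\Phi(\mu)(M_\mu-M_{\mu'})P_{\mu'},\\
P_\mu-P_{\mu'}&=P_\mu(M_\mu-M_{\mu'})P_{\mu'}-[\Phi(\mu)-\Phi(\mu')]P_{\mu'} .
\end{aligned}
\end{equation}
By (\ref{lip}), the objects $M_\mu$, $\Phi(\mu)$ and $P_\mu$ are therefore
Lipschitz functions of $\mu$ in total variation. Write $M_p$ and $P_p$ for the
operators at $\mu=\mu_p^{(l-1)}$, and set
\[
\Delta_p^{(l)}(f):=P_{p-1}f(X_p^{(l)})-M_{p-1}P_{p-1}f(X_{p-1}^{(l)}).
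\]
Given $\cF_{p-1}$, these variables are centered and independent across levels.

\begin{lem}\label{mart}
For $0\leq m<n$ and nonrandom $F_{m+1},\ldots,F_n$, with sums over
$m<p\leq n$,
\begin{align*}
\Big|\sum_p(\zeta_p-\Delta_p)(F_p)\Big|&\leq
C\Big(|F_n|+\sum_{p<n}|F_{p+1}-F_p|+\sum_p\gamma_p|F_p|\Big),\\
\Big\|\sum_p\Delta_p(F_p)\Big\|_r&\leq C\sqrt r\,\Big(\sum_p|F_p|^2\Big)^{1/2}.
\end{align*}
The constant depends only on $\Lambda$ and $\theta$.
\end{lem}

\begin{pf}
With $H_p:=M_pP_p$, the Poisson equation gives
\[
(\zeta_p-\Delta_p)(f)=\big[H_{p-1}f(X_{p-1})-H_pf(X_p)\big]+(H_p-H_{p-1})f(X_p).
\]
Since $\|\mu_p-\mu_{p-1}\|\leq2\gamma_p$, we have
$\|H_p-H_{p-1}\|\leq C\gamma_p$. Summation by parts proves the first bound. The
second follows from the Azuma-Hoeffding inequality, because
$|\Delta_p(F_p)|\leq C|F_p|$.
\end{pf}

\begin{lem}\label{var}
Let $A\geq1$ and $0<\alpha\leq1/2$. Suppose that $l=0$, or that
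$\|e_p^{(l-1)}\|_2\leq A\gamma_p^\alpha$ for all $p$. Then
\begin{align*}
\big\|\E(\Delta_{p+1}^{(l)}(f)^2\mid\cF_p)-v_l[f](X_p^{(l)})\big\|_2&\leq CA\gamma_p^\alpha\|f\|^2,\\
\big|\E(\Delta_{p+1}^{(l)}(f)^2)-\sigma_l^2(f)\big|&\leq CA\gamma_p^\alpha\|f\|^2 .
\end{align*}
\end{lem}

\begin{pf}
Let $\|f\|\leq1$ and use the notation of (\ref{sigma}). The conditional
expectation is the variance of $P_pf$ under $M_p(X_p,\cdot)$. By (\ref{resid}),
$P_pf$ equals $u+P_p(M_p-M)u$ up to an additive constant. This variance therefore
differs from $v_l[f](X_p)$ by at most $C(\|(M_p-M)u\|+\|(M_p-M)(u^2)\|)$. The
first bound follows from (\ref{lip}) and (\ref{mink}).

Next let $h_i:=M^iv_l[f]-\sigma_l^2(f)$, so that $\|h_i\|\leq C\theta^i$. By
(\ref{lip}),
\[
|\E h_i(X_{q+1})-\E h_{i+1}(X_q)|=|\E[(M_q-M)h_i(X_q)]|\leq CA\theta^i\gamma_q^\alpha .
\]
We sum over $i+q=p-1$ and use $\gamma_{p-1-i}\leq(i+2)\gamma_p$. This gives
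$|\E h_0(X_p)|\leq C\theta^p+CA\gamma_p^\alpha$, and the second bound follows.
\end{pf}

\subsection{The averaged first order semigroup}

\begin{lem}\label{semi}
Let $(\mathbb{A},\varrho)$ be either $(0,0)$, or $(\DD,\rho)$ with $\rho<1$. Let
$0<\alpha\leq1/2$, with $\alpha<1-\varrho$ if $\kappa=1$. Put
$T_{p,n}:=\prod_{p<q\leq n}((1-\gamma_q)Id+\gamma_q\mathbb{A})$. Then
\begin{equation}\label{conv}
\sum_{p=0}^n\gamma_p^{1+\alpha}\|T_{p,n}\|\leq C\gamma_n^\alpha .
\end{equation}
Moreover, for $0\leq m<n$ and $|F|\leq1$, with $C$ independent of $r$,
\begin{align}
\Big|\sum_{m<p\leq n}\gamma_p(\zeta_p-\Delta_p)(T_{p,n}F)\Big|&\leq C\gamma_m(\gamma_n/\gamma_m)^\alpha,\label{n1}\\
\Big\|\sum_{m<p\leq n}\gamma_p\Delta_p(T_{p,n}F)\Big\|_r&\leq C\sqrt{r\gamma_m}\,(\gamma_n/\gamma_m)^\alpha .\label{n2}
\end{align}
\end{lem}

\begin{pf}
Choose $\lambda\in(0,1-\varrho)$, with $\lambda>\alpha$ if $\kappa=1$. Then
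$\|\mathbb{A}^j\|\leq C(1-\lambda)^j$. Expanding the product in powers of
$\mathbb{A}$ gives $\|T_{p,n}\|\leq C\prod_{p<q\leq n}(1-\lambda\gamma_q)$. For
some $\lambda'\in(0,1/2)$ and all large $q$, we have
$(1-\lambda\gamma_q)(1+1/q)^{\kappa\alpha}\leq1-\lambda'\gamma_q$. Hence
\[
\|T_{p,n}\|\leq C(\gamma_n/\gamma_p)^\alpha\,\omega_{p,n},\qquad
\omega_{p,n}:=\prod_{p<q\leq n}(1-\lambda'\gamma_q)\leq1 .
\]
The sum $\sum_p\lambda'\gamma_p\omega_{p,n}$ telescopes and is at most $1$. This
proves (\ref{conv}), as well as
\[
\sum_{m<p\leq n}\gamma_p^2\|T_{p,n}\|\leq C\gamma_m^{1-\alpha}\gamma_n^\alpha,\qquad
\sum_{m<p\leq n}\gamma_p^2\|T_{p,n}\|^2\leq C\gamma_m^{1-2\alpha}\gamma_n^{2\alpha}.
\]
It remains to apply lemma~\ref{mart} to $F_p=\gamma_pT_{p,n}F$. Indeed
$\gamma_p-\gamma_{p+1}\leq\gamma_p^2$, so that
$|F_{p+1}-F_p|\leq C\gamma_{p+1}^2\|T_{p+1,n}\|$.
\end{pf}

For $\mathbb{A}=0$ we have $\gamma_pT_{p,n}=w_{p,n}Id$. The value $\alpha=1/2$ is
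then allowed, and the constants depend only on $\Lambda$ and $\theta$.

\section{Uniform estimates}\label{unif}

In the first two subsections we assume (R$^+$) and (S), and $T_{p,n}$ refers to
$\mathbb{A}=\DD$. By (\ref{rec}),
\begin{equation}\label{duh}
e_n=e_mT_{m,n}+\sum_{m<p\leq n}\gamma_p(\zeta_p+R_p)T_{p,n}.
\end{equation}

\subsection{Upper bounds}

For $\kappa=1$, the following proposition is part (i) of theorem~\ref{rate}.

\begin{prop}\label{upper}
Let $0<\alpha\leq1/2$, with $\alpha<1-\rho$ if $\kappa=1$. For each $r\geq2$
there is a constant $C$ such that $\|e_n\|_r\leq C\gamma_n^\alpha$ for all $n$.
\end{prop}

\begin{pf}
We first compare the algorithm with the time averaged semigroup. We have
\[
\mu_n^{(l)}-\overline\Phi^{(l)}(\mu^{(l-1)})_n
=w_{0,n}\big[\delta_{X_0^{(l)}}-\Phi^{(l)}(\mu_0^{(l-1)})\big]
+\sum_{p=1}^nw_{p,n}\big[\zeta_p^{(l)}+\Phi^{(l)}(\mu_{p-1}^{(l-1)})-\Phi^{(l)}(\mu_p^{(l-1)})\big].
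\]
The last difference has norm at most $C\gamma_p$. By lemma~\ref{semi} with
$\mathbb{A}=0$, the norm $\|\cdot\|_r$ of the whole expression is at most
$C\gamma_n^{1/2}$. By (R$^+$) and (\ref{mink}),
$\|\Phi^{(l)}(\xi)-\Phi^{(l)}(\xi')\|_r\leq C\|\xi-\xi'\|_r$ for any random
probability measures $\xi$ and $\xi'$. Using (\ref{conv}) with $\mathbb{A}=0$, we
obtain by induction on $j$ that, for $j\leq l+1$,
\[
\big\|\mu_n^{(l)}-(\overline\Phi^{(l)}\circ\cdots\circ\overline\Phi^{(l-j+1)})(\mu^{(l-j)})_n\big\|_r
\leq C_j\gamma_n^{1/2}.
\]
For $j=l+1$ the composition is the constant flow $\pi^{(l)}$. Given
$\varepsilon>0$, condition (S) thus provides a decomposition $e_n=e_n'+e_n''$
with $\|e_n'^{(l)}\|\leq\varepsilon$ surely for all $l$, and
$\|e_n''\|_r\leq C_\varepsilon\gamma_n^{1/2}$.

Every test seminorm then satisfies
$N(e_n^{(l)})^2\leq\varepsilon N(e_n^{(l)})+2N(e_n''^{(l)})$. By (\ref{quad}),
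\[
\|R_p\|_r\leq\Lambda\varepsilon\|e_{p-1}\|_r+C_\varepsilon\gamma_p^{1/2}.
\]
Let $A_n:=\max_{p\leq n}\gamma_p^{-\alpha}\|e_p\|_r$, which is finite. Formula
(\ref{duh}) with $m=0$ and lemma~\ref{semi} give
$A_n\leq C_\varepsilon+C\varepsilon A_n$, where $C$ does not depend on
$\varepsilon$. Taking $\varepsilon=1/(2C)$ completes the proof.
\end{pf}

\subsection{Lower bounds}

Here $\kappa=1$. The bound on $R_p$ supplied by proposition~\ref{upper} is of
order $p^{-2\alpha}$. When $\rho$ is close to $1$ this is much larger than the
noise, so (\ref{duh}) does not by itself rule out cancellations. We remove the
bulk of the nonlinear terms by comparing two continuations of the same past.

\begin{lem}\label{two}
Let $\alpha$ be as in proposition~\ref{upper}. For all large $m$, all $n>m$ and
$|F|\leq1$,
\[
\|e_n(F)\|_2\geq\|Z\|_2-C\gamma_m^{(1+\alpha)/2}(\gamma_n/\gamma_m)^\alpha,\qquad
Z:=\sum_{m<p\leq n}\gamma_p\Delta_p(T_{p,n}F).
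\]
\end{lem}

\begin{pf}
Take a second copy of the algorithm, marked with a tilde, which agrees with the
first up to time $m$ and is conditionally independent of it afterwards. By
(\ref{duh}),
\begin{equation}\label{diff}
y_n:=e_n-\tilde e_n=\sum_{m<p\leq n}\gamma_p(\zeta_p-\tilde\zeta_p+R_p-\tilde R_p)T_{p,n}.
\end{equation}
Let $q\geq m$ and let $N$ be a test seminorm. By Markov's inequality and
proposition~\ref{upper} with $r=4/\alpha$, the event
$N(e_q^{(l)})+N(\tilde e_q^{(l)})>\gamma_m^{\alpha/2}$ has probability at most
$C\gamma_q^2$. Therefore (R$^+$) gives, for $p>m$,
\[
\|R_p-\tilde R_p\|_2\leq\Lambda\gamma_m^{\alpha/2}\|y_{p-1}\|_2+C\gamma_p .
\]
Put $\tau_p:=\gamma_m^{1/2}(\gamma_p/\gamma_m)^\alpha$ and
$A_n:=\max_{m\leq p\leq n}\|y_p\|_2/\tau_p$, and note that
$\gamma_p\leq\gamma_m^{1/2}\tau_p$. From (\ref{diff}), (\ref{conv}) and
(\ref{n1}) we get
\[
\|y_n(F)-(Z-\tilde Z)\|_2\leq C\gamma_m^{\alpha/2}(A_n+1)\,\tau_n .
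\]
By (\ref{n2}), $\|Z-\tilde Z\|_2\leq C\tau_n$. Hence
$A_n\leq C+C\gamma_m^{\alpha/2}A_n$, and $A_n\leq C$ when $m$ is large. Finally,
conditional independence gives $\|Z-\tilde Z\|_2^2=2\|Z\|_2^2$ and
$\|y_n(F)\|_2^2=2\,\E\,\mathrm{Var}(e_n(F)\mid\cF_m)\leq2\|e_n(F)\|_2^2$.
\end{pf}

\begin{pf}[Proof of theorem~\ref{rate} (ii)]
In view of part (i), it is enough to bound $\cE_2(n)$ from below. For $\kappa=1$
we have
\[
\gamma_pT_{p,n}=\frac1{n+1}\prod_{p<q\leq n}\Big(Id+\frac{\DD}q\Big)
=\frac1{n+1}\sum_{j\geq0}h_j(p,n)\,\DD^j ,
\]
where $h_j(p,n)$ is the $j$-th elementary symmetric function of
$1/(p+1),\ldots,1/n$. Summing over $j$ distinct indices one at a time shows that
\begin{equation}\label{sym}
h_j(p,n)\geq\frac1{j!}\Big(\log\frac{n+1}{p+1}-\frac j{p+1}\Big)_+^j .
\end{equation}
Take $F=f\in\cB_1(S^{(l)})$ and write $f_j:=D_{l-j+1,l}f$. Increments at
different times or levels are orthogonal, so
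\begin{equation}\label{orth}
\|Z\|_2^2=\frac1{(n+1)^2}\sum_{j=0}^l\ \sum_{m<p\leq n}h_j(p,n)^2\ \E\big(\Delta_p^{(l-j)}(f_j)^2\big).
\end{equation}
By lemma~\ref{var}, the expectation is at least
$\sigma_{l-j}^2(f_j)-C\gamma_m^\alpha b_j^2$.

When $\rho>0$, we can choose for each $J\geq j_0$ a level $l\geq J$ and a
function $f$ with $\|f_J\|\geq b_J/2$. For this choice (N) gives
\begin{equation}\label{choice}
\sigma_{l-j}(f_j)\geq c\,\|f_{j+j_0}\|\geq c\,b_J/b_{J-j-j_0},\qquad0\leq j\leq J-j_0 .
\end{equation}

\emph{The case $\rho\leq1/2$.} Fix $l$ and $f$, and take
$m=\lfloor\varepsilon n\rfloor$. We let $n\to\infty$ and then $\varepsilon\to0$
in lemma~\ref{two} and (\ref{orth}). Since $\int_0^1(\log t)^{2j}dt=(2j)!$, we
recover the expression (\ref{binom}):
\[
\liminf_{n\to\infty}n\,\cE_2(n)^2\geq\sum_{j=0}^l\binom{2j}j\sigma_{l-j}^2(f_j).
\]
By (N), the right side is positive for some $l$ and $f$. Now let $\rho=1/2$, so
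that $2^jb_j\geq1$ for all $j$. There are arbitrarily large $J$ with
$2^Jb_J\geq c\max_{i\leq J}2^ib_i$. Indeed, any $J$ will do if the sequence is
bounded, and any record index will do if it is not. For such $J$, (\ref{choice})
gives $\sigma_{l-j}(f_j)\geq c\,2^{-j}$ for $j\leq J-j_0$. As
$\sum_j\binom{2j}j4^{-j}=\infty$, we conclude that $n\,\cE_2(n)^2\to\infty$.

\emph{The case $\rho>1/2$.} Fix $\varepsilon\in(0,1)$, and choose
$\alpha<1-\rho$ with $1-\rho-\alpha<\varepsilon\alpha/2$. Put
\[
m=\lfloor n^\varepsilon\rfloor,\qquad t=\log(n/m),\qquad j=\lfloor\rho t\rfloor,
\]
and choose $l$ and $f$ as in (\ref{choice}) with $J=j+j_0$. Then
$\sigma_{l-j}(f_j)\geq c\rho^j$, whereas
$\gamma_m^\alpha b_j^2=\rho^{2j}n^{-\varepsilon\alpha+o(1)}$. In (\ref{orth}) we
keep only this value of $j$ and the times $m<p\leq2m$. For large $n$, (\ref{sym})
and Stirling's formula give
\[
\|Z\|_2\geq c\,\frac{\sqrt m}n\,\frac{(\rho(t-2))^j}{j!}=m^{-1/2}(m/n)^{1-\rho}\,n^{o(1)} .
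\]
The ratio of the error term in lemma~\ref{two} to this quantity is at most
$n^{-\varepsilon\alpha/2+1-\rho-\alpha+o(1)}$, which tends to $0$. Hence
$\cE_2(n)\geq n^{-(1-\rho)-\varepsilon/2+o(1)}$. Since $\varepsilon$ is
arbitrary, the theorem is proved.
\end{pf}

\subsection{A stable equation without uniform convergence}

The idea is that $\Phi$ reacts only to certain mixtures which lie outside its own
range. Time averaging creates these mixtures, so a burst of errors at one level
sets off a longer burst at the next.

\medskip
\begin{pf}[Proof of theorem~\ref{counter}]
Choose three smooth functions as follows.
\begin{itemize}
\item $\Gamma:[0,2]\to\cP(\{0,1,2\})$ satisfies $\Gamma(i)=\delta_i$ for
$i=0,1,2$. The measure $\Gamma(t)$ is carried by $\{0,1\}$ for $t\leq1$, and by
$\{1,2\}$ for $t\geq1$.
\item $\psi:[0,\infty]\to[0,2]$ vanishes outside $(2,12)$, is at most $1$ on
$[0,9]$, equals $1$ on $[3,9]$, and equals $2$ on $[10,11]$.
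\item $\chi:[0,1]\to[0,1]$ satisfies $\chi(0)=0$, and $\chi=1$ on $[1/120,1]$.
\end{itemize}
Define
\[
\Phi(\mu):=\Gamma\Big(\chi(\mu(2))\ \psi\Big(\frac1{1-\mu(0)}\Big)\Big).
\]
We have $\Phi(\mu)=\delta_0$ whenever $\mu(2)=0$ or $\mu(0)\leq1/2$. In
particular $\Phi\circ\Phi=\delta_0$, and $\Phi$ also maps the empirical measure
of any sample from a $\Gamma(t)$ to $\delta_0$. We take $\pi^{(l)}=\delta_0$ and
$M^{(0)}(x,\cdot)=\delta_0$. The mapping $\Phi$ is smooth and constant near
$\delta_0$, so Taylor's formula gives (R$^+$) with $D_l=0$.

Start from $X_0^{(0)}=2$ and $X_0^{(l)}=0$ for $l\geq1$. Let $Z_l$ be the total
number of times $n$ with $X_n^{(l)}\neq0$. We claim that $1\leq Z_l<\infty$ and
\begin{equation}\label{pulse}
\Phi(\eta_{n-1}^{(l)})=\Gamma(\psi(n/Z_l))\qquad\text{for all }n\geq1 .
\end{equation}
For $l=0$ this holds because $Z_0=1$ and
$\eta_{n-1}^{(0)}(2)=1-\eta_{n-1}^{(0)}(0)=1/n$. Assume it at level $l$, and put
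$z=Z_l$. Then, almost surely,
\[
X_n^{(l+1)}\ \text{ is }\
\begin{cases}
0&\text{for }n\leq2z\text{ and for }n\geq12z,\\
0\text{ or }1&\text{for }2z<n<3z,\\
1&\text{for }3z\leq n\leq9z,\\
2&\text{for }10z\leq n\leq11z .
\end{cases}
\]
In particular $6z\leq Z_{l+1}\leq10z$. Let $\mu=\eta_{n-1}^{(l+1)}$. If
$n\leq9z$ then $\mu(2)=0$, and if $9z<n\leq12z$ then $\mu(0)\leq1/2$. In both
cases $n/Z_{l+1}\leq2$, so both sides of (\ref{pulse}) at level $l+1$ equal
$\delta_0$. If $n>12z$, then $1-\mu(0)=Z_{l+1}/n$ and
$\mu(2)\geq Z_{l+1}/(10n)$. Thus $\chi(\mu(2))=1$ whenever
$\psi(n/Z_{l+1})\neq0$. This proves the claim.

Let $q(t):=1-\Gamma(\psi(t))(0)$ and $\lambda:=\int_0^\infty q(t)dt\in[6,10]$.
Given the chains at levels up to $l$, the variable $Z_{l+1}$ is a sum of
independent Bernoulli variables with means $q(n/Z_l)$. Its conditional mean is
$\lambda Z_l+O(1)$, and its conditional variance is at most $10Z_l$. Since
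$Z_l\geq6^l$ and $Z_{l+1}/(\lambda Z_l)\geq3/5$, we get
\[
\E\big|\log\big(Z_{l+1}/(\lambda Z_l)\big)\big|\leq C\,6^{-l/2}.
\]
It follows that $\sup_l\E|\log(Z_l/\lambda^l)|<\infty$. There is therefore a
constant $A$ such that, for every $l$, the event
$A^{-1}\leq Z_l/\lambda^l\leq A$ has probability at least $1/2$.

Given a large $n$, choose $l$ with $2A\lambda^l\leq n+1<2A\lambda^{l+1}$. All the
nonzero states at level $l$ occur before time $2Z_l$. On the above event we thus
have
\[
1-\eta_n^{(l)}(0)=Z_l/(n+1)\geq1/(2A^2\lambda).
\]
This proves the lower bound. By proposition~\ref{upper}, the second half of (S)
must fail.
\end{pf}

\section{The short memory algorithm}\label{secshort}

In this section $\kappa=2/3$. Only (R) is assumed unless we say otherwise, and
the constants then depend only on $\Lambda$, $\theta$ and $r$.

\subsection{A polynomial estimate without stability}

An induction on the levels loses a constant factor or more at each step. We
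arrange for this loss to affect only the part of the error above a threshold,
which is exponentially small.

\begin{prop}\label{poly}
For all $k\geq0$ and $n\geq0$ we have
$\|e_n^{(k)}\|_r\leq C\,\Theta_k^3\,\gamma_n^{1/2}$.
\end{prop}

\begin{pf}
Write $\Theta=\Theta_k\geq k+1$ and $\tau:=A\Theta^2\gamma_n^{1/2}$, where the
constant $A\geq1$ is chosen at the end. We may assume that
$2\Lambda\Theta\tau\leq1$, for otherwise the result follows from
$\|e_n^{(k)}\|\leq2$. Then $n+1\geq8(k+1)^9$. The integer
$h:=\lfloor n/(2k+2)\rfloor$ therefore satisfies $h\gamma_n\geq c\,n^{2/9}$, and
$e^{-h\gamma_n}\leq C\gamma_n^{1/2}$.

For $l\leq k$ let $I_l:=\{n-(k-l)h,\ldots,n\}$. For $p\in I_l$, running
(\ref{rec}) back $h$ steps gives
\begin{equation}\label{window}
e_p^{(l)}=V_p^{(l)}+\sum_{p-h<q\leq p}w_{q,p}\big[e_{q-1}^{(l-1)}D_l+R_q^{(l)}\big],
\end{equation}
where the sum is absent for $l=0$, and
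\[
V_p^{(l)}:=e_{p-h}^{(l)}\prod_{p-h<q\leq p}(1-\gamma_q)+\sum_{p-h<q\leq p}w_{q,p}\,\zeta_q^{(l)} .
\]
All these times are at least $n/2$. By lemma~\ref{semi} with $\mathbb{A}=0$, we
have $\|V_p^{(l)}\|_s\leq C_0\sqrt{s\gamma_n}$ for all $s\geq2$, where $C_0$
depends neither on $s$ nor on $A$.

In (\ref{window}) the weights sum to at most $1$, and $q-1\in I_{l-1}$. We
iterate this formula down to level $0$ and apply (\ref{quad}). For
$f\in\cB_1(S^{(l)})$ we obtain
\[
|e_p^{(l)}(f)|\leq|V|+\Lambda\sum_ia_i\,N_i(e_{q_i}^{(l_i)})^2,
\qquad\|V\|_s\leq C_0\Theta\sqrt{s\gamma_n}.
\]
Here $V$ collects the terms $V_q^{(l-j)}(D_{l-j+1,l}f)$. The sum is finite, the
$N_i$ are test seminorms, $l_i<l$, $q_i\in I_{l_i}$, and the $a_i\geq0$ are
nonrandom with $\sum_ia_i\leq\Theta$. For $x\in[0,2]$ we have
$x^2\leq\tau^2+4(x-\tau)_+$, and $\Lambda\Theta\tau^2\leq\tau/2$. Consequently
\begin{equation}\label{excess}
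(|e_p^{(l)}(f)|-\tau)_+\leq(|V|-\tau/2)_++4\Lambda\sum_ia_i\big(N_i(e_{q_i}^{(l_i)})-\tau\big)_+ .
\end{equation}
With $J:=\lceil\Theta^2\rceil\leq2\Theta^2$, the first term satisfies
\[
\|(|V|-\tau/2)_+\|_r\leq\tau\big(2\|V\|_{rJ}/\tau\big)^J\leq z:=\tau\big(2C_0\sqrt{2r}/A\big)^J .
\]
Let $x_l$ be the supremum of $\|(|e_p^{(l')}(f)|-\tau)_+\|_r$ over $l'\leq l$,
$p\in I_{l'}$ and $f\in\cB_1(S^{(l')})$, and let $x_{-1}=0$. By (\ref{excess})
and (\ref{mink}), $x_l\leq z+4\Lambda\Theta\,x_{l-1}$. Since $k\leq\Theta$, it
follows that
\[
x_k\leq(5\Lambda\Theta)^kz\leq(5e\Lambda)^Jz .
\]
The choice $A=\max(1,10e\Lambda C_0\sqrt{2r})$ gives $x_k\leq\tau$. Hence
$\|e_n^{(k)}\|_r\leq2\tau$, as required.
\end{pf}

\subsection{A martingale limit theorem}

\begin{pf}[Proof of theorem~\ref{short}]
Fix $l$ and $f\in\cB_1(S^{(l)})$, and put $F:=\sum_{j=0}^l\DD^jf$. Then
$(Id-\DD)F=f$ and $\Sigma_l^2(f)=\sum_k\sigma_k^2(F^{(k)})$. Let $\Theta=\Theta_l$
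in the general case, and $\Theta=1$ under (R$^+$) and (S). By
proposition~\ref{poly} or proposition~\ref{upper} respectively,
\begin{equation}\label{input}
|F|\leq C\Theta\qquad\text{and}\qquad
\|e_p^{(k)}\|_{2r}\leq C\Theta^3\gamma_p^{1/2}\quad\text{for all }k\leq l,\ p\geq0 .
\end{equation}

We now use the averaging argument of \cite{pj}. Let
$Y_p^{(k)}:=\delta_{X_p^{(k)}}-\pi^{(k)}$. For $p\geq1$ we have both
$Y_p=e_{p-1}\DD+\zeta_p+R_p$ and $e_{p-1}=Y_p-\gamma_p^{-1}(e_p-e_{p-1})$.
Substituting the second identity into the first and evaluating at $F$ gives
\[
Y_p(f)=\zeta_p(F)+R_p(F)-\gamma_p^{-1}(e_p-e_{p-1})(\DD F).
\]
We sum over $1\leq p\leq n$, and note that
$\sum_{p\leq n}\gamma_p\leq Cn^{1/3}$. By lemma~\ref{mart}, the first terms add
up to the martingale $\mathbb{M}_n:=\sum_{p=1}^n\Delta_p(F)$, with an error of at
most $C\Theta n^{1/3}$. By (\ref{quad}) and (\ref{input}),
$\|R_p(F)\|_r\leq C\Theta^7\gamma_p$. For the last terms we write
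\[
\sum_{p=1}^n\gamma_p^{-1}(e_p-e_{p-1})
=\gamma_n^{-1}e_n-\gamma_1^{-1}e_0-\sum_{p=1}^{n-1}(\gamma_{p+1}^{-1}-\gamma_p^{-1})\,e_p .
\]
As $\gamma_{p+1}^{-1}-\gamma_p^{-1}\leq\gamma_p^{1/2}$, their contribution is at
most $C\Theta^4n^{1/3}$ in $\mathbb{L}_r$. Altogether,
\begin{equation}\label{expansion}
\Big\|[\eta_n^{(l)}-\pi^{(l)}](f)-\frac{\mathbb{M}_n}{n+1}\Big\|_r\leq C\Theta^7n^{-2/3}.
\end{equation}
Since $\|\mathbb{M}_n\|_r\leq C\Theta\sqrt n$, this proves (\ref{lr}).
Orthogonality and lemma~\ref{var} give
\[
|\E(\mathbb{M}_n^2)-n\Sigma_l^2(f)|\leq C\Theta^5n^{2/3}.
\]
Hence $|\,\|\mathbb{M}_n\|_2-\sqrt n\,\Sigma_l(f)|\leq C\Theta^{5/2}n^{1/3}$.
Together with (\ref{expansion}) and $\Sigma_l(f)\leq C\Theta$, this proves
(\ref{sharp}).

By the first bound of lemma~\ref{var}, the normalized bracket
$n^{-1}\langle\mathbb{M}\rangle_n$ is within $C\Theta^5n^{-1/3}$ of
$\sum_k\eta_{n-1}^{(k)}(v_k[F^{(k)}])$ in $\mathbb{L}_2$. Applying (\ref{lr}) at
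each level $k\leq l$, we find for $n\geq2$ that
\[
\big\|n^{-1}\langle\mathbb{M}\rangle_n-\Sigma_l^2(f)\big\|_2
\leq C\big(\Theta^5n^{-1/3}+\Theta^9n^{-2/3}\big).
\]
Now take $(l,f)=(l_n,f_n)$, so that $\Theta^7=o(n^{1/6})$. The right side tends
to $0$, and so does the bound $C\Theta n^{-1/2}$ on the increments of
$n^{-1/2}\mathbb{M}$. A martingale array whose increments tend uniformly to $0$
and whose bracket tends to $1$ in probability is asymptotically standard Gaussian
\cite[corollary 3.1]{hh}. This applies to
$\mathbb{M}_n/(\sqrt n\,\Sigma_{l_n}(f_n))$. The remainder in (\ref{expansion})
is $o(n^{-1/2})$, and the proof is complete.
\end{pf}

\section{Interacting annealing of the Curie-Weiss model}\label{seccw}

We prove theorem~\ref{cw}. The constants in this section do not depend on $d$.
The law $\varpi_l$ of $\mg$ under $\pi^{(l)}$ satisfies
\begin{equation}\label{ratio}
\log\frac{\varpi_l(s+2)}{\varpi_l(s)}=2\beta_l\,\frac{s+1}d-2\artanh\frac{s+1}{d+1}.
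\end{equation}
The right side is a concave function of $s+1\geq0$ which vanishes at $0$. Hence
$\varpi_l$ is unimodal on $\{1,3,\ldots,d\}$. One heat bath update moves $\mg$
from $s$ to $s\pm2$ with probability
\[
p_\pm(s)=\frac{d\mp s}{4d}\Big(1\pm\tanh\frac{\beta_l(s\pm1)}d\Big).
\]

\begin{pf}[Proof of theorem~\ref{cw} (i)]
\emph{A drift inequality.} Let $\beta'=(1+\beta)/2$. Choose $0<y_1<y_2<1$ and
$c_0>0$ such that $\beta'y-\artanh y\geq2c_0$ on $[y_1,y_2]$. Consider the levels
with $\beta_l\geq\beta'$. For large $d$ and $y_1d\leq s\leq y_2d$, both
(\ref{ratio}) and $\log(p_+(s)/p_-(s))$ are at least $2c_0$. Put
\[
\phi:=\min\big(1,e^{-c_0(\mg-y_1d)}\big),\qquad\text{so that}\quad f_*\geq1-2\phi .
\]
An update from a state with $\mg\leq y_2d$ does not increase the mean of $\phi$.
After an update from any other state, $\phi$ is exponentially small in $d$.
Moreover, by unimodality and (\ref{ratio}), $\varpi_l(s)$ is exponentially small
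for $0<s\leq(y_1+y_2)d/2$, and $\phi$ is exponentially small for larger $s$. We
can therefore choose $z=e^{-c_1d}$ so that
\[
K_l\phi\leq\phi+z,\qquad\pi^{(l)}(\phi\mid\mg>0)\leq z,\qquad\phi(1,\ldots,1)\leq z .
\]
We have $\Psi_{l-1}(\mu)\leq g\mu$, and the acceptance probabilities in (d) are
at least $1/g$. With $\vartheta:=1-(1-\epsilon)/g$, both kernels thus satisfy
\begin{equation}\label{drift}
M_\mu^{(l)}\phi\leq\vartheta\phi+g\,\mu(\phi)+z .
\end{equation}

\emph{Slow propagation across the levels.} Set $a:=4g/(1-\vartheta)$,
$J:=\lceil\log_2(8(n+1)^a)\rceil$ and $k:=d-J$. If $c$ is small and
$n\leq e^{cd}$, then $\beta_k\geq\beta'$ and $2z(n+1)^a/(1-\vartheta)\leq1/8$.
Let $u_p^{(l)}:=\E\phi(X_p^{(l)})$. Suppose that $u_p^{(l)}\leq z$ for all $l>k$
and $p<B$, and that the later states follow the algorithm. We claim that, for
$k\leq l\leq d$ and all $p$,
\[
u_p^{(l)}\leq A_l\,(p+1)^a,\qquad A_l:=2^{k-l}+2z/(1-\vartheta).
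\]
This is clear for $l=k$ and for $p<B$. The induction step follows from
(\ref{drift}) and the inequality
$(p+1)^{-1}\sum_{q\leq p}(q+1)^a\leq2(p+2)^a/(a+1)$:
\[
u_{p+1}^{(l)}\leq\Big(\vartheta A_l+\frac{1-\vartheta}2A_{l-1}+z\Big)(p+2)^a=A_l\,(p+2)^a .
\]
Consequently $\E\,\eta_n^{(d)}(\phi)\leq1/4$ and $\E\,\eta_n^{(d)}(f_*)\geq1/2$.
With $B=1$, this is the first assertion.

\emph{Exact initial samples.} Consider a modified algorithm in which the $JB$
initial states at the levels $l>k$ are conditioned on $\mg>0$. By the previous
step, its estimate satisfies $\E\,\tilde\eta_n^{(d)}(f_*)\geq1/2$.

At these levels, each later state is obtained by selecting a parent and applying
$K_l$ or the identity to it. The parent is either the preceding state of the same
chain or a past state of the chain below. The selection probabilities depend on
the states only through the potentials, which are even functions, and $K_l$
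commutes with $x\mapsto-x$. Multiply each of the $JB$ conditioned states,
together with all its descendants, by an independent uniform sign $\omega_i$. The
resulting process has the law of the algorithm started from exact samples.

Let $W_i$ be the contribution of the $i$-th family to $\tilde\eta_n^{(d)}(f_*)$,
and $W_0$ that of all the other states. Since $f_*$ is odd, the new estimate is
$W_0+\sum_i\omega_iW_i$. By the Cauchy-Schwarz inequality,
\[
\E\big(\eta_n^{(d)}(f_*)^2\big)=\sum_{i=0}^{JB}\E(W_i^2)
\geq\frac{\big(\E\,\tilde\eta_n^{(d)}(f_*)\big)^2}{JB+1}\geq\frac1{4(JB+1)} .
\]
As $J\leq C\log(n+2)$, the second assertion follows.
\end{pf}

\begin{pf}[Proof of theorem~\ref{cw} (ii)]
Under the heat bath dynamics at any level, $|\mg|$ is a reversible birth and
death chain on at most $d$ states. Its stationary law $(\varpi_i)$ is unimodal,
and each of its upward transitions has probability at least $c/d$. By
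unimodality, $\varpi_i\varpi_j\leq(\varpi_i+\varpi_j)\varpi_q$ for
$i\leq q\leq j$. Hence
\[
\mathrm{Var}_\varpi(h)=\sum_{i<j}\varpi_i\varpi_j(h_i-h_j)^2
\leq d^2\sum_q\varpi_q(h_{q+1}-h_q)^2 ,
\]
and the spectral gap is at least $c/d^3$. The spectrum is nonnegative, because a
heat bath update is an average of projections. Since
$\min_i\varpi_i\geq e^{-Cd}$, for large $d$ the transition probabilities in $d^5$
steps are at most twice the stationary ones.

It follows that $L_lh\leq2\pi^{(l)}(h)$ for every nonnegative function $h$ of
$|\mg|$. For $k<l$, the function $h=\overline Q_{k+2,l}1$ is of this kind, and
$\pi^{(k+1)}(h)=1$. Therefore
\[
\overline Q_{k+1,l}1=G_kL_{k+1}h/\pi^{(k)}(G_k)\leq2g .
\]
By (\ref{fkD}) we get $\|D_{k+1,l}\|\leq4g$. Thus $\Theta_d\leq4g(d+1)$, and
$\Sigma_d^2(f)\leq Cd$ for $\|f\|\leq1$. By proposition~\ref{examples}, the
constants in (R) do not depend on $d$. The proof of (\ref{sharp}) at level $d$
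uses only the levels up to $d$, so this estimate applies and gives the result.
\end{pf}

\begin{thebibliography}{99}
\small

\bibitem{atchade} Y.~F. Atchad\'e. A cautionary tale on the efficiency of some
adaptive Monte Carlo schemes. \emph{Ann. Appl. Probab.} 20 (2010), 841--868.

\bibitem{barta} W.~Barta. Forgetting the starting distribution in finite
interacting tempering. arXiv:1406.0547 (2014).

\bibitem{bc} M.~Bena\"im and B.~Cloez. A stochastic approximation approach to
quasi-stationary distributions on finite spaces. arXiv:1405.0448 (2014).

\bibitem{bdd09} B.~Bercu, P.~Del Moral and A.~Doucet. A functional central limit
theorem for a class of interacting Markov chain Monte Carlo methods.
\emph{Electron. J. Probab.} 14 (2009), 2130--2155.

\bibitem{bdd12} B.~Bercu, P.~Del Moral and A.~Doucet. Fluctuations of interacting
Markov chain Monte Carlo methods. \emph{Stochastic Process. Appl.} 122 (2012),
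1304--1331.

\bibitem{bgz} J.~Blanchet, P.~Glynn and S.~Zheng. Theoretical analysis of a
stochastic approximation approach for computing quasi-stationary distributions.
arXiv:1401.0364 (2014).

\bibitem{brockwell} A.~Brockwell, P.~Del Moral and A.~Doucet. Sequentially
interacting Markov chain Monte Carlo methods. \emph{Ann. Statist.} 38 (2010),
3387--3411.

\bibitem{fk} P.~Del Moral. \emph{Feynman-Kac Formulae: Genealogical and
Interacting Particle Systems with Applications}. Springer, New York, 2004.

\bibitem{dd} P.~Del Moral and A.~Doucet. Interacting Markov chain Monte Carlo
methods for solving nonlinear measure-valued equations. \emph{Ann. Appl. Probab.}
20 (2010), 593--639.

\bibitem{dm} P.~Del Moral and L.~Miclo. On convergence of chains with
occupational self-interactions. \emph{Proc. R. Soc. Lond. A} 460 (2004),
325--346.

\bibitem{el} M.~Ebbers and M.~L\"owe. Equi-energy sampling does not converge
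rapidly on the mean-field Potts model with three colors close to the critical
temperature. arXiv:1904.00394 (2019).

\bibitem{fdj} A.~Finke, A.~Doucet and A.~M. Johansen. Limit theorems for
sequential MCMC methods. arXiv:1807.01057 (2018).

\bibitem{fmpv} G.~Fort, E.~Moulines, P.~Priouret and P.~Vandekerkhove. A central
limit theorem for adaptive and interacting Markov chains. \emph{Bernoulli} 20
(2014), 457--485.

\bibitem{hh} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its
Application}. Academic Press, New York, 1980.

\bibitem{kou} S.~C. Kou, Q.~Zhou and W.~H. Wong. Equi-energy sampler with
applications in statistical inference and statistical mechanics. \emph{Ann.
Statist.} 34 (2006), 1581--1619.

\bibitem{mz} N.~Madras and Z.~Zheng. On the swapping algorithm. \emph{Random
Structures Algorithms} 22 (2003), 66--97.

\bibitem{paige} B.~Paige, F.~Wood, A.~Doucet and Y.~W. Teh. Asynchronous anytime
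sequential Monte Carlo. \emph{Advances in Neural Information Processing Systems}
27 (2014).

\bibitem{ps} N.~S. Pillai and A.~Smith. Finite sample properties of adaptive
Markov chains via curvature. arXiv:1309.6699 (2013).

\bibitem{pj} B.~T. Polyak and A.~B. Juditsky. Acceleration of stochastic
approximation by averaging. \emph{SIAM J. Control Optim.} 30 (1992), 838--855.

\bibitem{ruppert} D.~Ruppert. Efficient estimations from a slowly convergent
Robbins-Monro process. Technical report, Cornell University, 1988.

\end{thebibliography}

\end{document}
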